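\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\it Proof.\quad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}{\LARGE\bf Coherency preservers on Minkowski spaces\\[1mm] and valuations of the real field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
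\end{center}

\begin{abstract}
Let $\M^n$ be the $n$-dimensional Minkowski space. Two points are coherent if their difference is lightlike or zero. Mori and \v{S}emrl proved that every coherency preserving self-map of $\M^4$ is a Lorentz similarity or is degenerate, and they left open whether the same holds for $\M^3$. We show that it does not, and we determine the missing maps: each is a reduction modulo a valuation, followed by an explicit degenerate map over the residue field. The classification covers maps from $\M^n$, or its compactification, to the compactification of $\M^{n'}$ for all $n,n'\geq3$. It assumes no continuity, injectivity or surjectivity. The additional maps occur only for $n=3$.

\vspace{2mm}
\noindent{\bf 2020 AMS Classification}: 51B20, 15A86, 05C60, 51E12, 12J20
\end{abstract}

\section{Introduction}

We fix integers $n,n'\geq 3$. The Euclidean inner product and norm are written $x\cdot y$ and $\|x\|$. The symbol $|\cdot|$ is reserved for non-archimedean (Krull) valuations, written multiplicatively. ``Almost all'' means all but finitely many, and a map is {\em almost constant} if it is constant outside a finite set.

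The {\em Minkowski space} $\M^n$ is $\R\times\R\times\R^{n-2}$ with the quadratic form
$$q(s,t,x)=st-\|x\|^2 .$$
Points $p,r$ are {\em coherent}, written $p\sim r$, if $q(p-r)=0$. A map $\varphi$ is a {\em coherency preserver} if $p\sim r$ implies $\varphi(p)\sim\varphi(r)$. It is thus a graph homomorphism which is allowed to contract edges. The space $\M^3$ [resp. $\M^4$] can be identified with the real symmetric [resp. complex Hermitian] $2\times2$ matrices, and then $A\sim B$ means ${\rm rank}(A-B)\leq1$.

Alexandrov's fundamental theorem of chronogeometry \cite{Al} says that a bijection of Minkowski space which preserves coherency in both directions is a Lorentz similarity. Maps which send distinct coherent points to distinct coherent points were described by Huang and \v{S}emrl \cite{HuS} for Hermitian matrices and by Legi\v{s}a \cite{Le} for real symmetric matrices. Continuous coherency preservers of $\M^4$ were treated in \cite{PS}. Finally, Mori and \v{S}emrl \cite{MS} removed all extra assumptions in dimension four. They proved that a coherency preserver $\M^4\to\M^4$ is a Lorentz similarity, or sends the complement of a point into a light cone, or sends the complement of a lightlike line into a lightlike line. They also treated the compactification and certain subdomains. In \cite[Section 1.4]{MS} they remark that most of their discussion remains valid for self-maps in dimension at least five, and they leave open whether the same conclusions hold in dimension three.

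We answer this question in the negative (Example \ref{ex}) and prove the theorem which does hold in dimension three (Theorem \ref{main}). The same proof gives the Mori--\v{S}emrl alternative for every $n\geq4$ and every target dimension. The case $n=n'=4$ is theirs, but we do not use it.

Our plan comes from Huang and Zhao \cite{HZ}. They restrict a non-degenerate homomorphism of rectangular matrices to a few coordinate cliques, show that one ring homomorphism governs it there, and spread the resulting formula to all matrices inside the Grassmann space. We do this with the sides of a quadrangle and two spheres, inside the conformal compactification. Two things change. Our cliques are lines, so functional equations have to replace the fundamental theorem of affine geometry. Also, edges may be contracted, so the ring homomorphism becomes a place.

Valuations have appeared in related problems. Example \ref{ex} adapts Monsky's $2$-adic colouring of the plane \cite{Mo}. Colourings and collinearity preservers of projective planes were related to valuations by Carter and Vogt \cite{CV} and by Hales and Straus \cite{HS}. Struyve \cite{St} studied epimorphisms between thick Moufang buildings by means of valuations. Epimorphisms from finite thick generalized quadrangles onto thin ones were studied in \cite{TT}.

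We recall the compactification. On $\R^{n+2}=\R e_1\oplus\cdots\oplus\R e_4\oplus\R^{n-2}$ put
$$Q(x_1e_1+\cdots+x_4e_4+x)=x_1x_3+x_2x_4-\|x\|^2,$$
and let $\ip uv=Q(u+v)-Q(u)-Q(v)$. Let $\X^n$ be the projective quadric $Q=0$, and write $[u]\sim[v]$ if $\ip uv=0$. The {\em cone} with vertex $p$ is $\cC(p)=\{r:r\sim p\}$. A {\em line} is a projective line contained in $\X^n$, and disjoint lines are called {\em opposite}. For $p=(s,t,x)\in\M^n$ put
$$\hat p=e_1+se_2+te_4+x-q(p)e_3 .$$
Then $\ip{\hat p}{\hat r}=-q(p-r)$. We identify $\M^n$ with $\X^n\setminus\cC(\omega)$ by $p\mapsto[\hat p]$, where $\omega=[e_3]$. A line through $\omega$ misses $\M^n$. Every other line consists of a lightlike line of $\M^n$ and one point at infinity. A {\em quadrangle} is a sequence $a_1,\dots,a_4$ with $a_i\sim a_{i+1}$ and $a_i\not\sim a_{i+2}$, indices being read modulo $4$. The following facts are well known.

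\begin{lemma}\label{geo}
\begin{itemize}
\item[\rm(a)] Pairwise coherent points lie on a line. If $p$ is not on a line $\ell$, then exactly one point $\pr_\ell p$ of $\ell$ is coherent with $p$. Lines which meet pairwise have a common point. If $\ell,m$ are opposite, then $\pr_m:\ell\to m$ is bijective.
\item[\rm(b)] If $a\not\sim b$, then $\cS(a,b)=\cC(a)\cap\cC(b)$ is a sphere of dimension $n-2$. It meets every line at most once, and every line through $a$ or $b$ exactly once. For $c\neq a,b$ it meets $\cC(c)$ in a proper hyperplane section. It is not covered by finitely many points and proper hyperplane sections.
\item[\rm(c)] Two opposite lines are two rows of a {\em grid}, that is, of a doubly ruled quadric surface whose lines we call rows and columns. Every row meets every column. A line meeting two distinct rows $[$resp. columns$]$ is a column $[$resp. row$]$. Two distinct lines which meet are a row and a column of some grid.
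\item[\rm(d)] Every quadrangle is carried to $[e_1],\dots,[e_4]$ by an isometry of $Q$. No point is coherent with all its vertices.
\end{itemize}
\end{lemma}
\proof
The form $Q$ has signature $(2,n)$, so totally isotropic subspaces have dimension at most $2$. This gives (a). The set $\cS(a,b)$ is the quadric of $\{a,b\}^\perp$, a space of signature $(1,n-1)$. Its proper hyperplane sections are closed and nowhere dense, and $a,b$ are the only points of $\X^n$ orthogonal to that space. This gives (b). Two opposite lines, or the vertices of a quadrangle, span a subspace of signature $(2,2)$ with negative definite orthogonal complement. Two distinct lines through $a$ are sides of a quadrangle, in which any $b\not\sim a$ can serve as a vertex. This gives (c) and (d).
\qed

From now on $U$ denotes either $\M^n$ or $\X^n$. A coherency preserver $\varphi:U\to\X^{n'}$ is {\em standard} if $\varphi[v]=[Tv]$ for a linear map $T:\R^{n+2}\to\R^{n'+2}$ with $Q(Tv)=Q(v)$. It is {\em degenerate} if one of the following holds:
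\begin{itemize}
\item[(D1)] $\varphi(U\setminus\{r\})\subseteq\cC(c)$ for some $r\in\X^n$ and $c\in\X^{n'}$;
\item[(D2)] $\varphi(U\setminus\ell)\subseteq L$ for some lines $\ell\subset\X^n$ and $L\subset\X^{n'}$.
\end{itemize}
These are the two exceptional conditions of Mori and \v{S}emrl.

Section 2 contains the results and the counterexample. In Section 3 we extend every non-degenerate preserver to $\X^n$. Section 4 derives the functional equations, and Section 5 completes the proofs.

\section{Statement of Main Results and an Example}

For a field $\F$, let $\X^3(\F)$ be the quadric $x_1x_3+x_2x_4=x_5^2$ in the projective space of $\F^5$. Coherency and lines are defined as above. This is the classical generalized quadrangle $Q(4,\F)$, so Lemma \ref{geo}(a) holds for it in every characteristic. We call a map $\psi:\X^3(\F)\to\X^{n'}$ {\em elementary} if it has one of the following forms.

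{\em Type one.} Choose a point $o\in\X^3(\F)$, points $a\not\sim b$ of $\X^{n'}$, and any map $\gamma$ from the set of lines through $o$ to $\cS(a,b)$. Put $\psi(o)=a$, $\psi(p)=\gamma(op)$ if $o\neq p\sim o$, and $\psi(p)=b$ if $p\not\sim o$.

{\em Type two.} Choose a line $\ell\subset\X^3(\F)$, opposite lines $L_1,L_2\subset\X^{n'}$, and any map $\gamma:\ell\to L_1$. Put $\psi=\gamma$ on $\ell$, and $\psi(p)=\pr_{L_2}\gamma(\pr_\ell p)$ if $p\notin\ell$.

By Lemma \ref{geo}(a), these maps preserve coherency. They satisfy the analogues of (D1) and (D2), respectively.

Let $\K\supseteq\R$ be a valued field with residue field $\F$, and let $T\in GL_5(\K)$ preserve $Q$. Given $[v]\in\X^3$, divide $Tv$ by a coordinate of largest valuation and reduce it modulo the maximal ideal. This defines a coherency preserver
$$\rho:\X^3\longrightarrow\X^3(\F),$$
which we call a {\em specialization}.

\begin{theorem}\label{main}
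Let $n,n'\geq3$, let $U$ be $\M^n$ or $\X^n$, and let $\varphi:U\to\X^{n'}$ be a coherency preserver. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $\varphi$ is standard;
\item[\rm(ii)] $\varphi$ is degenerate;
\item[\rm(iii)] $n=3$ and $\varphi=\psi\circ\rho|_U$, where $\rho:\X^3\to\X^3(\F)$ is a specialization and $\psi$ is elementary.
\end{itemize}
Conversely, all maps in {\rm(i)} and {\rm(iii)} preserve coherency. For $n=3$ and any $n'$, case {\rm(iii)} cannot be omitted.
\end{theorem}

\begin{corollary}\label{cor1}
Let $\varphi:\M^n\to\M^{n'}$ be a coherency preserver which is not of the form $\varphi(p)=Ap+p_0$, with $A$ linear and $q(Ap)=c\,q(p)$ for a constant $c>0$. Then the range of $\varphi$ lies in the union of a light cone and a point, or in the union of two lightlike lines. If $n\geq4$, then $\varphi$ sends the complement of a point into a light cone, or the complement of a lightlike line into a lightlike line.
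\end{corollary}

\begin{corollary}\label{cor2}
If a coherency preserver $\varphi:\M^3\to\X^{n'}$ is Lebesgue measurable, or is continuous at one point, then it is standard or degenerate.
\end{corollary}

The following example answers the question of Mori and \v{S}emrl.

\begin{example}\label{ex}
Extend the $2$-adic absolute value of $\mathbb{Q}$ to $\R$. For $p=(s,t,x)\in\M^3$ consider the list
$$1,\quad |s|,\quad |t|,\quad |q(p)| .$$
Let $\varphi(p)$ be $(0,0,0)$, $(1,0,0)$, $(0,1,0)$ or $(1,1,0)$, according as the last maximal entry of the list is the first, second, third or fourth. Then $\varphi:\M^3\to\M^3$ is a coherency preserver which is neither standard nor degenerate.
\end{example}
\proof
Among the four values, only the first and fourth, and the second and third, are not coherent. Let $p_1=(s_1,t_1,x_1)$. We use $x^2=st-q(p)$ and
\begin{equation}\label{e1}
q(p-p_1)=q(p)+q(p_1)-st_1-s_1t+2xx_1 .
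\end{equation}
Suppose $p$ has the first value and $p_1$ the fourth. Then $|s|,|t|,|x|,|q(p)|<1$, while $1,|s_1|,|t_1|,|x_1|\leq|q(p_1)|$. Thus $q(p_1)$ strictly dominates the other terms of (\ref{e1}).

Suppose $p$ has the second value and $p_1$ the third. Then $|s|\geq1$ and $|t|,|x|,|q(p)|<|s|$, while $1,|s_1|,|x_1|\leq|t_1|$ and $|q(p_1)|<|t_1|$. Now $st_1$ strictly dominates. In both cases $p\not\sim p_1$, so $\varphi$ preserves coherency.

The set $\mm=\{z\in\R:|z|<1\}$ is dense in $\R$, and $\varphi(p_0+\mm^3)=\{p_0\}$ for each of the four values $p_0$. Hence all four values are taken in every nonempty open set, and in particular outside any line. They form a quadrangle, so they lie in no cone and on no line. Thus $\varphi$ is not degenerate. It is not injective, so it is not standard.
\qed

\section{Lines and Extension to the Compactification}

In this section $\varphi:U\to\X^{n'}$ is a coherency preserver. A {\em line of $U$} is a line which meets $U$; it has at most one point outside $U$. For $c\in\X^{n'}$ put
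$$B(c)=\{p\in U:\varphi(p)\not\sim c\}.$$

\begin{lemma}\label{const}
If $\varphi$ is almost constant on some line of $U$, then $\varphi$ is degenerate.
\end{lemma}
\proof
Suppose that (D1) fails, so that every $B(c)$ has at least two points. Say that a line {\em has value} $c$ if $\varphi=c$ at almost all of its points. By Lemma \ref{geo}(a), if two opposite lines have values, then these values are coherent.

{\bf Step 1.} Let $\ell$ have value $c$. We show that some line has a value $b$ such that $c\neq b\sim c$ and $B(b)$ is covered by three lines.

Let $Z$ be the finite set of points of $\ell$ which are outside $U$ or are not sent to $c$. Then $B(c)$ misses $\ell$ and lies in $\bigcup_{z\in Z}\cC(z)$. So it meets each line opposite to $\ell$ in a finite set. Fix distinct $r,s\in B(c)$. If a line $m$ through $r$ is opposite to $\ell$, then $(m\cap U)\setminus B(c)$ is sent to pairwise coherent points of $\cS(c,\varphi(r))$, hence to a single point $b_m$. Thus $m$ has value $b_m$, and $c\neq b_m\sim c$. The same applies to lines through $s$.

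Let $\mathcal K$ be the set of lines through $r$ which are opposite to $\ell$ and do not contain $s$. It omits at most two lines through $r$. For $m_1,m_2\in\mathcal K$, choose a line $m$ through $s$ opposite to $\ell,m_1,m_2$. Then $b_{m_1}$ and $b_{m_2}$ lie on the line joining $c$ and $b_m$. Both lie in $\cS(c,\varphi(r))$, so they are equal. Let $b$ be the common value of the lines in $\mathcal K$.

These lines miss $B(b)$. Let $p\in U\setminus\ell$ with $p\not\sim r$. By Lemma \ref{geo}(b), some point of $\cS(p,r)\cap U$ lies on a line of $\mathcal K$ and outside $\bigcup_{z\in Z}\cC(z)$. Its image is $b$, so $p\notin B(b)$. Hence $B(b)$ is covered by $\ell$ and the omitted lines through $r$.

{\bf Step 2.} Two applications of Step 1 give distinct coherent points $b,b_1$ such that $D=B(b)\cup B(b_1)$ is covered by six lines. Let $L$ be the line joining $b$ and $b_1$. Then $D=\{p\in U:\varphi(p)\notin L\}$. Put $\pi(p)=\pr_L\varphi(p)$ for $p\in D$. For $c\in L$ we have
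\begin{equation}\label{e2}
B(c)=\{p\in D:\pi(p)\neq c\}.
\end{equation}
If $p,r\in D$ are not coherent, then $\cS(p,r)$ contains a point of $U\setminus D$. Its image equals both $\pi(p)$ and $\pi(r)$, so $\pi(p)=\pi(r)$.

By (\ref{e2}) there are $r,s\in D$ with $\pi(r)\neq\pi(s)$. They must lie on a line $m$. The line joining $\varphi(r)$ and $\varphi(s)$ misses $L$, since a common point would equal $\pi(r)$ and $\pi(s)$. Hence $m\cap U\subseteq D$.

Suppose $D\not\subseteq m$. For each $p\in D\setminus m$, we have $\pi=\pi(p)$ on $m\cap U$, except possibly at $\pr_mp$. So $\pi$ has a single value $c$ on $D\setminus m$, and $B(c)$ has at most one point by (\ref{e2}). This is a contradiction. Therefore $D\subseteq m$, and (D2) holds.
\qed

If a coherency preserver is not constant on a line $\ell$, we write $\ell'$ for the unique line containing its values on $\ell$, and call $\ell'$ the {\em image line} of $\ell$.

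\begin{lemma}\label{grid}
Let $\theta$ be a coherency preserver into $\X^{n'}$, defined on a subset of a grid which omits at most one point of each row and each column. Suppose that $\theta$ is almost constant on no row and on no column. Then $\ell'$ meets $m'$ for every row $\ell$ and every column $m$.
\end{lemma}
\proof
Suppose $\ell'$ and $m'$ are opposite. Then $\ell\cap m$ is the omitted point of both $\ell$ and $m$.

Assume that two rows $\ell_1,\ell_2\neq\ell$ have opposite image lines, and consider the grid with rows $\ell_1',\ell_2'$. The line $m'$ is a column of this grid, and so is the image line of almost every column. Since $\theta$ is not almost constant on $\ell_1$, two such columns $m_1,m_2\neq m$ satisfy $m_1'\neq m_2'$. The line $\ell'$ meets $m_1'$ and $m_2'$. It is therefore a row and meets $m'$, a contradiction.

So $m'$ and the image lines of the rows other than $\ell$ meet pairwise, and have a common point $c$. If such a row $\ell_1$ has $\ell_1'\neq m'$, then $\theta(\ell_1\cap m)=c$. As $\theta$ is not almost constant on $m$, infinitely many rows have image line $m'$. By symmetry, infinitely many columns have image line $\ell'$. One of these rows meets one of these columns in the domain of $\theta$, which gives a point of $\ell'\cap m'$. This is again a contradiction.
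\qed

For the rest of this section $\varphi$ is non-degenerate. By Lemma \ref{const}, every line of $U$ has an image line.

\begin{lemma}\label{nondeg}
\begin{itemize}
\item[\rm(a)] No set $B(c)$ is covered by finitely many cones.
\item[\rm(b)] If two lines of $U$ meet in $\X^n$, then their image lines meet.
\item[\rm(c)] Let $p\in\X^n$, with $p\neq\omega$ if $U=\M^n$. Then $\ell\mapsto\ell'$ is not almost constant on the set of lines of $U$ through $p$.
\end{itemize}
\end{lemma}
\proof
(a). If a line $\ell$ of $U$ meets $B(c)$ in a finite set, then $\varphi$ takes two distinct values in $\cC(c)$ on it. Hence $c\in\ell'$, and $\ell$ misses $B(c)$. Now suppose that $B(c)\subseteq\bigcup_{z\in Z}\cC(z)$ with $Z$ finite. Applying this observation to the lines which avoid $Z$ gives $B(c)\subseteq Z$. Applying it to all lines of $U$ then gives $B(c)=\emptyset$, so (D1) holds.

(b). We may assume that $U=\M^n$ and that the lines are distinct and meet at infinity. Take a grid in which they are a row and a column. The points of this grid coherent with their common point lie on the two lines, so $\omega$ is not in the grid. Thus Lemma \ref{grid} applies.

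(c). Suppose almost all lines through $p$ have image line $L$. By (a), there is $y\in U\setminus\cC(p)$ with $\varphi(y)\notin L$. Let $c=\pr_L\varphi(y)$, and let $L_1$ join $c$ and $\varphi(y)$. By (b) and Lemma \ref{geo}(b), almost all lines through $y$ have an image line meeting $L$, hence equal to $L_1$. Let $x\in U\setminus(\cC(p)\cup\cC(y))$. Almost every line through $x$ has an image line which meets both $L$ and $L_1$, and so contains $c$. Hence $B(c)\subseteq\cC(p)\cup\cC(y)$, contrary to (a).
\qed

Suppose $U=\M^n$ and $z\in\cC(\omega)\setminus\{\omega\}$. By Lemma \ref{nondeg}, the image lines of the lines of $U$ through $z$ have exactly one common point. We define $\varphi(z)$ to be this point. Then $\varphi(\ell)\subseteq\ell'$ for every line $\ell$ of $U$, its point at infinity included.

Now let $U$ be either space. Take $[a],[b]\in U$ whose images $[a'],[b']$ are not coherent, and scale the vectors so that $\ip ab=\ip{a'}{b'}=-1$. Put $\cS=\cS([a],[b])$. We represent each point of $\cS$ by a fixed vector $u$, and its image by a vector $u'$. Define maps $F_u,H_w$ of $\R\cup\{\infty\}$ to itself, for $u,w\in\cS$, by
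$$\varphi[a+tu]=[a'+F_u(t)u'],\qquad \varphi[w+tb]=[w'+H_w(t)b'].$$
Here and below $[v_1+\infty v_2]$ means $[v_2]$.

By Lemma \ref{nondeg}(c), $\varphi|_\cS$ is not almost constant. So it has infinitely many fibres or two infinite fibres. Hence there is a {\em splitting} of $\cS$, by which we mean a partition into two infinite sets $\cS_1,\cS_2$ with disjoint images. Any two points with different images can be placed in $\cS_1$ and $\cS_2$, respectively. The {\em cross ratios} of the splitting are the numbers
$$\lambda=\frac{\ip{u_1}{w_1}\ip{u_2}{w_2}}{\ip{u_2}{w_1}\ip{u_1}{w_2}},\qquad u_1,u_2\in\cS_1,\quad w_1,w_2\in\cS_2 .$$
We write $\lambda'$ for the same expression in $u_1',u_2',w_1',w_2'$. Both numbers are nonzero and independent of the chosen vectors.

\begin{lemma}\label{cross}
For $u\in\cS_1$, $w\in\cS_2$, $t\in\R\cup\{\infty\}$ and all $\lambda,\lambda'$ as above,
\begin{equation}\label{e3}
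H_w(t\ip uw)=F_u(t)\ip{u'}{w'},
\end{equation}
\begin{equation}\label{e4}
F_u(\lambda t)=\lambda'F_u(t),\qquad H_w(\lambda t)=\lambda'H_w(t).
\end{equation}
\end{lemma}
\proof
Equation (\ref{e3}) says that the coherent points $[a+tu]$ and $[w+t\ip uwb]$ have coherent images. Call $(u,w)$ {\em good} if it holds for all $t$. When $U=\X^n$, all pairs are good. When $U=\M^n$, it can fail only if the line joining these two points contains $\omega$. This happens for at most one $t$, and never for $t=0,\infty$. Moreover, each line through $[a]$ or $[b]$ meets exactly one line through $\omega$, and each line through $\omega$ meets exactly one line through $[a]$ and one through $[b]$. So each $u$ and each $w$ belongs to at most one bad pair. In particular, the good pairs form a connected bipartite graph on $\cS_1\cup\cS_2$.

Suppose the four pairs $(u_i,w_j)$ defining $\lambda$ are good. Using (\ref{e3}) successively for $(u_1,w_1)$, $(u_2,w_1)$, $(u_2,w_2)$ and $(u_1,w_2)$ gives $F_{u_1}(\lambda t)=\lambda'F_{u_1}(t)$. By (\ref{e3}), this property passes along good pairs. Hence (\ref{e4}) holds for this $\lambda$ and all $u,w$.

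Some cross ratio formed from good pairs differs from $1$. Otherwise, for fixed $w_1\neq w_2$, the quotient $\ip u{w_1}/\ip u{w_2}$ would be constant on $\cS_1$ apart from at most two points. So $\cS_1$, and likewise $\cS_2$, would be covered by a proper hyperplane section and two points, contrary to Lemma \ref{geo}(b).

Fix such a $\lambda\neq1$. Both sides of (\ref{e3}) are multiplied by $\lambda'$ when $t$ is replaced by $\lambda t$. A failure at $t_0\neq0,\infty$ would therefore give a second failure at $\lambda t_0$. So all pairs are good, and (\ref{e4}) holds for every cross ratio.
\qed

\begin{proposition}\label{ext}
Every non-degenerate coherency preserver $\varphi:\M^n\to\X^{n'}$ extends to a coherency preserver on $\X^n$.
\end{proposition}
\proof
We have already defined $\varphi$ on $\X^n\setminus\{\omega\}$. Suppose that $z_1,z_2\neq\omega$ lie on a line through $\omega$ and that $\varphi(z_1)\not\sim\varphi(z_2)$. By Lemma \ref{nondeg}(c), there are lines $\ell\ni z_1$ and $m\ni z_2$ of $\M^n$ with $\ell',m'$ opposite. Choose $[a]\in\ell\cap\M^n$ and $[b]\in m\cap\M^n$ with non-coherent images. Let $\ell$ and $m$ meet $\cS([a],[b])$ in $u$ and $w$. These have different images, so some splitting separates them. Then (\ref{e3}) gives $\varphi(z_1)\sim\varphi(z_2)$, a contradiction. Thus $\varphi$ preserves coherency on $\X^n\setminus\{\omega\}$.

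If $\varphi$ were equal to $c$ at almost all points of a line through $\omega$, then $B(c)$ would be covered by finitely many cones. Lemma \ref{nondeg}(a) excludes this. So Lemma \ref{grid} shows that the image lines of the lines through $\omega$ meet pairwise. Define $\varphi(\omega)$ to be a common point of all of them.
\qed

\section{Quadrangles and Related Lemmas}

In this section $\varphi:\X^n\to\X^{n'}$ is a coherency preserver which is {\em normalized}, meaning that $\varphi[e_i]=[e_i]$ for $i=1,\dots,4$. By Lemma \ref{geo}(d), any preserver which sends some quadrangle to a quadrangle becomes normalized after composition with isometries.

The letters $i,j,k$ denote indices modulo $4$ with $\{j,k\}=\{i-1,i+1\}$. The symmetries of the square permute $e_1,\dots,e_4$ and preserve $Q$, so all such triples play the same role. Define {\em coordinate functions} $f_{ij}$ on $\R\cup\{\infty\}$ and $g_i$ on $\R^{n-2}\cup\{\infty\}$ by
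\begin{align*}
\varphi[e_i+te_j]&=[e_i+f_{ij}(t)e_j],\\
\varphi[e_i+y+\|y\|^2e_{i+2}]&=[e_i+g_i(y)+\|g_i(y)\|^2e_{i+2}].
\end{align*}
In the second formula the parameter $\infty$ stands for $[e_{i+2}]$. Thus $f_{ij}$ describes $\varphi$ on a side of the quadrangle, and $g_i$ describes it on the sphere $\cS([e_j],[e_k])$. All these functions fix $0$ and $\infty$. With $\iota(y)=y/\|y\|^2$ we have
\begin{equation}\label{e5}
f_{ji}(t)=1/f_{ij}(1/t),\qquad f_{k,i+2}(-t)=-f_{ij}(t),\qquad g_{i+2}=\iota\circ g_i\circ\iota .
\end{equation}
The middle relation holds because $[e_i+te_j]\sim[e_k-te_{i+2}]$. For a coordinate function $h$, write $\Fin(h)=\{z:h(z)\neq\infty\}$. The points not coherent with $[e_{i+2}]$ are
$$p_{ij}(s,t,x)=[e_i+se_j+te_k+x+(\|x\|^2-st)e_{i+2}].$$

\begin{lemma}\label{prod}
\begin{itemize}
\item[\rm(a)] We have $\varphi(p_{ij}(s,t,x))\not\sim[e_{i+2}]$ if and only if $f_{ij}(s)$, $f_{ik}(t)$ and $g_i(x)$ are all finite. In that case
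$$\varphi(p_{ij}(s,t,x))=p_{ij}(f_{ij}(s),f_{ik}(t),g_i(x)).$$
\item[\rm(b)] If $f_{ij}(r)$, $g_j(y)$, $g_i(x)$ and $f_{ik}(t)$ are finite, then
\begin{align}
g_i(x\pm ry)&=g_i(x)\pm f_{ij}(r)g_j(y),\label{e6}\\
f_{ik}(t\pm r\|y\|^2)&=f_{ik}(t)\pm f_{ij}(r)\|g_j(y)\|^2.\label{e7}
\end{align}
\item[\rm(c)] A normalized coherency preserver is determined by $f_{12},f_{14},g_1,g_2$.
\end{itemize}
\end{lemma}
\proof
We may take $(i,j,k)=(1,2,4)$, so that $p_{12}(s,t,x)$ is the point $p=(s,t,x)$ of $\M^n$. Write $f=f_{12}$. The point $p$ is coherent with $[e_4-se_3]$, whose image is $[e_4-f(s)e_3]$ by (\ref{e5}). Suppose $p'=\varphi(p)$ lies in $\M^{n'}$. Then $f(s)$ is finite and is the first coordinate of $p'$. In the same way, the second coordinate is $f_{14}(t)$.

Suppose also that $y'=g_2(y)$ and $f(s+r)$ are finite. Put $u=(1,\|y\|^2,y)$ and $u'=(1,\|y'\|^2,y')$. We claim that
\begin{equation}\label{e8}
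\varphi(p+ru)=p'+(f(s+r)-f(s))u' .
\end{equation}
The point at infinity of $p+\R u$ lies on the line joining $\omega$ and $[e_2+y+\|y\|^2e_4]$. Its image lies on the line joining $\omega$ and $[e_2+y'+\|y'\|^2e_4]$ and is coherent with $p'$. So this image is the point at infinity of $p'+\R u'$. Hence $\varphi(p+ru)$ lies on the projective closure of $p'+\R u'$. It is also coherent with $[e_4-f(s+r)e_3]$, which is not on that line. The right side of (\ref{e8}) has both properties, so Lemma \ref{geo}(a) proves the claim.

Take $y=0$ in (\ref{e8}), and use also the same statement with $2$ and $4$ interchanged. We see that $s$ can be moved within $\Fin(f_{12})$, and $t$ within $\Fin(f_{14})$, while the image stays in $\M^{n'}$ and keeps its third component. Moving to or from $(0,0,x)$ proves (a). For (b), apply (\ref{e8}) to $p=(0,t,x)$ with increment $r$, and to $p=(r,t,x)$ with increment $-r$, and compare with (a).

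Finally, the four functions in (c) determine the others by (\ref{e5}). For any $p\in\X^n$, Lemma \ref{geo}(d) gives an $i$ with $\varphi(p)\not\sim[e_{i+2}]$. Then $p\not\sim[e_{i+2}]$. By (a), every normalized preserver with the same coordinate functions agrees with $\varphi$ at $p$.
\qed

\begin{lemma}\label{thick}
If some $f_{ij}$ and some $g_l$ each take a value other than $0$ and $\infty$, then $\varphi$ is standard.
\end{lemma}
\proof
By (\ref{e5}) and symmetry, we may suppose that these functions are $f_{12}$ and $g_2$. In both spaces, rescale first the pair $e_2,e_4$ and then the pair $e_1,e_3$ by reciprocal factors. We can thus arrange that $g_2(\varepsilon)=\varepsilon'$ for unit vectors $\varepsilon,\varepsilon'$, and that $f_{12}(1)=1$. By (\ref{e6}), (\ref{e7}) and (\ref{e5}), we get $g_1(\varepsilon)=\varepsilon'$ and $f_{14}(1)=f_{41}(1)=1$. Continuing round the quadrangle, we obtain $f_{ij}(1)=1$ and $g_i(\varepsilon)=\varepsilon'$ for all indices.

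Take $y=\varepsilon$ in (\ref{e7}), and also interchange $j$ and $k$. It follows that $f_{ij}=f_{ik}$, that $\Fin(f_{ij})$ is an additive group, and that $f_{ij}$ is additive on it. In the same way, (\ref{e6}) with $r=1$ shows that all $g_i$ equal one function $g$, which is additive on the group $\Fin(g)$. Further,
\begin{equation}\label{e9}
g(ry)=f_{ij}(r)g(y),\quad f_{ij}(\|y\|^2)=\|g(y)\|^2\qquad(r\in\Fin(f_{ij}),\ y\in\Fin(g)).
\end{equation}
Applying this to the vector $r\varepsilon$ gives $f_{ij}(r^2)=f_{ij}(r)^2$ for $r\in\Fin(f_{ij})$. If $r$ is real and $f_{ij}(r)=\infty$, then $f_{ji}(1/r)=0$. Hence $f_{ji}(1/r^2)=0$ and $f_{ij}(r^2)=\infty$.

So a positive element of $\Fin(f_{ij})$ has its square root in $\Fin(f_{ij})$, and its image is nonnegative. Thus $f_{ij}$ is monotone on this group. It fixes the integers, so $-1\leq N(f_{ij}(r)-r)\leq1$ for all integers $N$. Hence it is the identity on $\Fin(f_{ij})$. In particular $f_{ji}$ vanishes only at $0$, which gives $\Fin(f_{ij})=\R$.

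By (\ref{e9}), $g$ is now a linear isometry on the subspace $\Fin(g)$. It vanishes only at $0$, and $g=\iota\circ g\circ\iota$, so $\Fin(g)=\R^{n-2}$. Let $T$ fix $e_1,\dots,e_4$ and act as $g$ on $\R^{n-2}$. By Lemma \ref{prod}(c), $\varphi[v]=[Tv]$.
\qed

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cor1} and \ref{cor2}}

\begin{proposition}\label{high}
If $n\geq4$, then every non-degenerate coherency preserver $\varphi:\X^n\to\X^{n'}$ is standard.
\end{proposition}
\proof
{\bf Step 1.} We show that the cross ratios of any splitting $\cS_1\cup\cS_2$ generate the group $\R_{>0}$.

By Lemma \ref{geo}(d), we may identify $\cS$ with $\R^{n-2}\cup\{\infty\}$ so that $0,\infty\in\cS_2$, where $y$ is represented by $e_2+y+\|y\|^2e_4$ and $\infty$ by $e_4$. The pairing of $y$ and $z$ is $\|y-z\|^2$, and that of $y$ and $\infty$ is $1$. So the cross ratios generate a subgroup $\Delta$ of $\R_{>0}$. Suppose it is proper. Then it contains no interval.

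Fix distinct $y_1,y_2\in\cS_1$. We have $\|y\|^2/\|y_1\|^2\in\Delta$ for all $y\in\cS_1$. Choose $R>\|y_1\|,\|y_2\|$ with $R^2/\|y_1\|^2\notin\Delta$. The sphere $\|z\|=R$ then lies in $\cS_2$, so the continuous function $\|z-y_1\|^2/\|z-y_2\|^2$ maps it into $\Delta$. This function is smaller than $1$ at one of the two points where the sphere meets the affine line through $y_1,y_2$, and larger than $1$ at the other. The sphere is connected because $n\geq4$. So $\Delta$ contains an interval, a contradiction.

{\bf Step 2.} Suppose $\varphi$ is not standard. Let $\ell$ be a line, and let $[a],[u]$ be any two of its points with different images. By Lemma \ref{nondeg}(c), some line through $[u]$ has image line different from $\ell'$. Choose $[b]$ on it with $\varphi[b]\neq\varphi[u]$. Then $\varphi[a]\not\sim\varphi[b]$. Take a splitting of $\cS=\cS([a],[b])$ with $u\in\cS_1$, and take $w\in\cS_2$.

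The quadrangle $[a],[u],[b],[w]$ is sent to a quadrangle. By Lemma \ref{thick}, either $F_u$ takes only the values $0,\infty$, or $\varphi(\cS)$ has only two points, in which case every $\lambda'$ is $1$. In both cases (\ref{e4}) gives $F_u(\lambda t)=F_u(t)$ for all cross ratios, and by Step 1 for all $\lambda>0$.

Thus $\varphi$ is constant on each of the two open arcs of the circle $\ell$ between any two points with different images. Let $I,J$ be such a pair of arcs. By Lemma \ref{const}, the values on $I$ and $J$ differ. An open arc between a point of $I$ and a point of $J$ meets both $I$ and $J$, a contradiction.
\qed

\begin{proposition}\label{three}
Let $\varphi:\X^3\to\X^{n'}$ be a coherency preserver which is neither standard nor degenerate. Then $\varphi=\psi\circ\rho$ with $\rho$ a specialization and $\psi$ elementary.
\end{proposition}
\proof
There are points $a,b$ with non-coherent images. By Lemma \ref{nondeg}(c), $\varphi$ is not almost constant on $\cS(a,b)$ for any such pair. So some quadrangle is sent to a quadrangle. Isometries can be absorbed into $\rho$ and $\psi$, so we may assume that $\varphi$ is normalized. Then no $g_i$ is almost constant.

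{\bf Step 1.} We construct a valuation ring of $\R$.

Let $G_i$ be the additive subgroup of $\R$ generated by $\Fin(g_i)$, and let $P_i$ be the group of periods of $g_i|_\R$. Then $P_i\subseteq\Fin(g_i)\subseteq G_i$, $G_i\neq0$ and $P_i\neq\R$. By Lemma \ref{thick}, the product $f_{ij}(r)g_j(y)$ is zero whenever both factors are finite. So (\ref{e6}) and (\ref{e7}) give
\begin{equation}\label{e10}
r\in\Fin(f_{ij}),\ y\in\Fin(g_j)\ \Longrightarrow\ ry\in P_i\ \mbox{ and $ry^2$ is a period of $f_{ik}$.}
\end{equation}
Here we use that both signs occur in those equations, so that the set where the function is infinite is also invariant. For real $r\neq0$ and $j=2,4$, it follows from (\ref{e10}) and (\ref{e5}) that
\begin{equation}\label{e11}
f_{1j}(r)\neq\infty\ \Longrightarrow\ rG_j\subseteq P_1,\qquad
f_{1j}(r)\neq0\ \Longrightarrow\ G_1\subseteq rP_j .
\end{equation}

Put $R_i=\{\tau\in\R:\tau G_i\subseteq P_i\}$. This is an additive group which is closed under multiplication. For every $\tau\neq0$,
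\begin{equation}\label{e12}
\tau\in R_1\quad\mbox{or}\quad\tau^{-1}\in R_2 .
\end{equation}
Otherwise there are $x\in G_1$ and $y\in G_2$ with $\tau x\notin P_1$ and $y/\tau\notin P_2$. Then $r=\tau x/y$ violates both conclusions in (\ref{e11}) for $j=2$, which is impossible.

We claim that $R_1$ or $R_2$ is a valuation ring of $\R$. If not, there are $\tau,\sigma\neq0$ with $\tau,\tau^{-1}\notin R_1$ and $\sigma,\sigma^{-1}\notin R_2$. By (\ref{e12}), $\tau\in R_2$ and $\sigma^{-1}\in R_1$. Hence $\sigma\tau\notin R_1$ and $(\sigma\tau)^{-1}\notin R_2$, contrary to (\ref{e12}).

By symmetry we may assume that $\cO=R_2$ is a valuation ring. Let $\mm$ be its maximal ideal and $|\cdot|$ its valuation. By (\ref{e12}),
\begin{equation}\label{e13}
\mm G_1\subseteq P_1 .
\end{equation}
Since $1\in R_2$, we have $G_2=P_2$. This set $M$ is a nonzero proper $\cO$-submodule of $\R$, and $g_2$ is $0$ on $M$ and $\infty$ elsewhere. Moreover,
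\begin{equation}\label{e14}
\cO=\{\tau:\tau M\subseteq M\}\neq\R .
\end{equation}
The $\cO$-submodules of $\R$ are the nonempty sets which contain, with each $y$, all $z$ such that $|z|\leq|y|$. Hence
$$M^\vee=\{0\}\cup\{1/y:y\in\R\setminus M\}$$
is also a nonzero proper submodule. It satisfies (\ref{e14}) as well, and $G_4=P_4=M^\vee$ by (\ref{e5}). Note that
\begin{equation}\label{e15}
M\neq cM^\vee\quad\mbox{for all real }c\neq0 .
\end{equation}
Indeed, we could take $c=d^2$, and equality would give $d\in M\Leftrightarrow1/d\in M^\vee\Leftrightarrow d\notin M$.

{\bf Step 2.} We determine the coordinate functions.

Say that an element $\zeta$ of a valued extension of $(\R,\cO)$ {\em represents} a nonzero proper submodule $N$ if $|y|<|\zeta|$ for all $y\in N$ and $|y|>|\zeta|$ for all $y\in\R\setminus N$. Any finitely many of these inequalities are satisfied by $\sqrt{y_1y_2}$, for suitable positive $y_1\in N$ and $y_2\notin N$. By the compactness theorem of first-order logic, there is a valued extension field $\K$ in which every such $N$ is represented. Let $\F$ be its residue field. For $z\in\K\cup\{\infty\}$, write $\bar z$ for the residue of $z$ if $|z|\leq1$, and put $\bar z=\infty$ otherwise.

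Choose $\eta\in\K$ representing $M$. Then $1/\eta$ represents $M^\vee$. We shall find $\xi\in\K\setminus\{0\}$ such that
\begin{equation}\label{e16}
f_{12}(r),\quad f_{14}(t),\quad g_1(x),\quad g_2(y)
\end{equation}
depend only on
\begin{equation}\label{e17}
\overline{r\eta/\xi},\quad\overline{t/(\xi\eta)},\quad\overline{x/\xi},\quad\overline{y/\eta},
\end{equation}
respectively. Call an entry of (\ref{e16}) {\em plain} if it takes only the values $0,\infty$ and equals the corresponding entry of (\ref{e17}). The function $g_2$ is plain by the choice of $\eta$. There are three cases.

{\em Case 1.} $\cO\not\subseteq R_1$. Choose a real number $\xi=\tau x_0\notin P_1$ with $\tau\in\cO$ and $x_0\in G_1$. By (\ref{e13}), $\mm\xi\subseteq P_1$. Also $G_1\subseteq\cO\xi$, since otherwise $\xi\in\mm G_1\subseteq P_1$. Hence $g_1(x)$ depends only on $\overline{x/\xi}$.

Let $r\neq0$ be real. By (\ref{e11}), if $f_{12}(r)\neq\infty$, then $\xi\notin rM$ and so $|r\eta|<|\xi|$. If $f_{12}(r)\neq0$, then $\xi\in rM$ and so $|r\eta|>|\xi|$. Thus $f_{12}$ is plain. The same argument with $M^\vee$ and $1/\eta$ shows that $f_{14}$ is plain.

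In the other two cases $\cO\subseteq R_1$. Then $N=G_1=P_1$ is a nonzero proper submodule, and $g_1$ is plain for every $\xi$ representing $N$.

{\em Case 2.} $N$ is not a real multiple of $M$ or of $M^\vee$. Choose any $\xi$ representing $N$. If $f_{12}(r)\neq\infty$ with $r\neq0$, then $rM\subsetneq N$ by (\ref{e11}). An element $x\in N\setminus rM$ gives $|r\eta|<|x|<|\xi|$. If $f_{12}(r)\neq0$, then $N\subsetneq rM$, and in the same way $|r\eta|>|\xi|$. Thus $f_{12}$ is plain, and likewise $f_{14}$.

{\em Case 3.} $N$ is a real multiple of $M$ or of $M^\vee$. After interchanging $e_2$ and $e_4$ in both spaces if necessary, we have $N=r_0M$. Put $\xi=r_0\eta$, which represents $N$. By (\ref{e15}), $N$ is not a multiple of $M^\vee$, so $f_{14}$ is plain as in Case 2. If $|r|>|r_0|$, then $rM\not\subseteq N$ by (\ref{e14}), so $f_{12}(r)=\infty$ by (\ref{e11}).

Every nonzero element of $\mm$ has the form $\pm\delta^2$ with $\delta\in\mm$. By (\ref{e14}), there is $z\in M$ with $z/\delta\notin M$. Then $\delta/z\in\Fin(g_4)$. Also $r_0z^2\in\Fin(f_{14})$, because $|r_0z^2|<|\xi\eta|$. By (\ref{e10}), $r_0\delta^2$ is a period of $f_{12}$. So all elements of $r_0\mm$ are periods, and $f_{12}(r)$ depends only on $\overline{r/r_0}=\overline{r\eta/\xi}$.

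{\bf Step 3.} We factor $\varphi$. Let $\rho$ be the specialization defined by
$$T(x_1,x_2,x_3,x_4,x_5)=(\xi x_1,\ \eta x_2,\ x_3/\xi,\ x_4/\eta,\ x_5).$$
It sends $[e_i]$ to $[e_i]$. On the two sides and the two circles which carry the functions (\ref{e16}), it changes the parameters by the four maps (\ref{e17}).

In Cases 1 and 2, the functions $f_{12},f_{14},g_2$ are plain. Let $\psi$ be of type one, with $o=[e_2]$, $a=[e_2]$ and $b=[e_4]$. For $p\in\cS([e_2],[e_4])\subset\X^3$, let $\gamma$ send the line joining $o$ and $\rho(p)$ to $\varphi(p)$. This is well defined by Step 2. Define $\gamma$ arbitrarily on the other lines through $o$.

In Case 3, the functions $f_{14},g_1,g_2$ are plain. Let $\psi$ be of type two, where $\ell$ and $L_1$ join $[e_1]$ and $[e_2]$, and $L_2$ joins $[e_3]$ and $[e_4]$. Put $\gamma(\rho(p))=\varphi(p)$ for $p$ on the real line joining $[e_1]$ and $[e_2]$. This is again well defined by Step 2. Define $\gamma$ arbitrarily on the rest of $\ell$.

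In each case $\psi[e_i]=[e_i]$ for all $i$. So $\psi\circ\rho$ is a normalized coherency preserver with the same functions (\ref{e16}) as $\varphi$. By Lemma \ref{prod}(c), $\varphi=\psi\circ\rho$.
\qed

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\varphi$ be non-degenerate. By Proposition \ref{ext} we may take $U=\X^n$, since an extension of a non-degenerate map is non-degenerate. Propositions \ref{high} and \ref{three} then give (i) or (iii). Standard maps, specializations and elementary maps preserve coherency, which proves the converse. The last assertion follows from Example \ref{ex} and the inclusion $\M^3\subseteq\M^{n'}$.
\qed

\noindent{\bf Proof of Corollary \ref{cor1}.}
Suppose first that $\varphi[v]=[Tv]$ is standard. The weight $w(p)=\ip{T\hat p}{e_3}$ has no zero on $\M^n$, and it is affine along every lightlike line. So it is constant on these lines, and hence equals a constant $w_0\neq0$. The vectors $\hat p$ span $\R^{n+2}$, and $\ip{\hat p}{e_3}=1$. Therefore $\nu=e_3-w_0Te_3$ is orthogonal to the range of $T$, and $Q(\nu)=Q(e_3)=0$. The orthogonal complement of this range is negative definite, so $\nu=0$. Thus $\varphi$ is affine and $q(\varphi(p)-\varphi(r))=w_0^{-2}q(p-r)$, which is excluded.

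So (ii) or (iii) of Theorem \ref{main} holds, and (ii) holds if $n\geq4$. Since lines are sent into lines, the range lies in a cone and a point, or in two lines, of $\X^{n'}$. It remains to see that the vertex of the cone can be chosen in $\M^{n'}$.

In (D1), suppose that $c\notin\M^{n'}$. Coherent points of $\cC(c)\cap\M^{n'}$ lie on the same line through $c$. By Lemma \ref{geo}(b), $\M^n\setminus\{r\}$ is connected under coherency. So its image lies on one lightlike line, which is contained in a light cone. For a non-degenerate map with $\psi$ of type one, the vertex $b$ constructed in Proposition \ref{three} is the image of a dense set, as the next proof shows. So it lies in $\M^{n'}$.
\qed

\noindent{\bf Proof of Corollary \ref{cor2}.}
Suppose that $\varphi$ is neither standard nor degenerate. Extend it to $\X^3$ and normalize it as in Proposition \ref{three}. The modules represented there are nonzero and proper. So $|\xi|$ and $|\eta|$ are bounded above and below by valuations of nonzero real numbers. By (\ref{e16}), (\ref{e17}) and (\ref{e5}), there is a real $c\neq0$ such that every coordinate function is $0$ on $c^{-1}\mm$ and $\infty$ outside $c\,\cO$.

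The ring $\cO$ contains $2/3$ or $3/2$, so it is dense in $\R$ for the usual topology. The nonzero ideal $\mm$ is then dense as well. By Lemma \ref{prod}(a), each fibre $\varphi^{-1}[e_i]$ is dense in $\X^3$. Since $\M^3$ is open, the original map is continuous at no point.

The four sets $\{p:\varphi(p)\not\sim[e_{i+2}]\}$ cover $\X^3$. By Lemma \ref{prod}(a), in the smooth chart $p_{ij}$ the $i$-th set lies in $(c\,\cO)^3$, a proper subgroup of $\R^3$. If the original map were measurable, these sets would be measurable, because $\X^3\setminus\M^3$ is null. By Steinhaus' theorem, a proper subgroup of $\R^3$ contains no measurable set of positive measure. So all four sets would be null, a contradiction.
\qed

\end{document}
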